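\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\ini}{\mathrm{in}}

\title{K\"ahler--Einstein metrics on general Fano cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a criterion for a general Fano cyclic cover of any variety to be K\"ahler--Einstein, in terms of the stability threshold of the base. It applies to all covers outside two borderline cases.
\end{abstract}

\subjclass[2010]{14J45, 32Q20.}

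\maketitle

\tableofcontents

We work over the field $\mathbb{C}$.

\section{Introduction}
\label{section:intro}

The Calabi problem asks which Fano varieties are K\"ahler--Einstein. For general members of the $105$ families of smooth Fano 3-folds, it was solved in \cite{Book}. Several of these families consist of double covers. For instance, Cheltsov, Fujita, Kishimoto and Park \cite{CFKP} proved K-stability of all smooth members of the families \textnumero 2.18 and \textnumero 3.4 by computing Zariski decompositions over their bases $\mathbb{P}^1\times\mathbb{P}^2$ and $\mathbb{P}^1\times\mathbb{F}_1$. We treat cyclic covers of an arbitrary base in any dimension.

Let $Y$ be a projective variety with klt singularities, and let $M\not\sim 0$ be a Cartier divisor such that $|M|$ is base point free. Fix an integer $q\geqslant 2$ and a positive multiple $d$ of $q$. Set
$$
c=1-\frac{1}{q},\qquad L=-K_Y-cdM,
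$$
and suppose that $L$ is ample. A general divisor $R\in|dM|$ gives a cyclic cover $X\to Y$ of degree $q$, built from the line bundle $\mathcal{O}_Y(\frac{d}{q}M)$ and branched over $R$. Then $X$ is a Fano variety, and by \cite{LiuZhu}
\begin{center}
$X$ is K-polystable $\iff$ the log Fano pair $(Y,cR)$ is K-polystable.
\end{center}
The same holds for K-semistability. There is an obvious obstruction that does not depend on $R$. Set
$$
\delta(Y,L)=\inf_{E/Y}\frac{A_Y(E)}{S_L(E)},\qquad
S_L(E)=\frac{1}{\mathrm{vol}(L)}\int\limits_0^\infty\mathrm{vol}(L-uE)du,
$$
where $E$ runs through prime divisors over $Y$. If $\delta(Y,L)<1$, then every such cover is K-unstable. We show that, for general $R$, this is the only obstruction.

\begin{maintheorem*}
Let $R$ be a general divisor in $|dM|$. Suppose that one of the following holds:
\begin{itemize}
\item[($\mathrm{i}$)] $d>q$,
\item[($\mathrm{ii}$)] $d=q\geqslant 3$, and $M$ is numerically proportional to $K_Y$,
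\item[($\mathrm{iii}$)] $d=q\geqslant 3$, and $|M|$ contains a divisor that is reducible or non-reduced.
\end{itemize}
Then $(Y,cR)$ is K-stable if and only if $\delta(Y,L)>1$. If this is so, then $X$ is K\"ahler--Einstein.
\end{maintheorem*}

If $X$ is singular, the metric is a weak one \cite[Theorem~1.6]{LXZ}. The base $Y$ may be K-unstable. The condition $d\geqslant 3$ cannot be dropped: if $Y=\mathbb{P}^n$ and $R$ is a smooth quadric, then $\delta(Y,L)>1$, but the pair has infinitely many automorphisms.

If $Y$ is K-semistable and $M$ is proportional to $K_Y$, then $\delta(Y,L)>1$. This gives

\begin{corollary*}
Let $Y$ be a K-semistable Fano variety, let $M$ be proportional to $K_Y$, and let $d\geqslant 3$. Then a general Fano cyclic cover of $Y$ branched over a divisor in $|dM|$ is K\"ahler--Einstein.
\end{corollary*}

For smooth covers, this was known when $R\sim_{\mathbb{Q}}-\lambda K_Y$ with $\lambda\geqslant 1$, see \cite{AGP,Dervan}. Campo, DeVleming and Duarte Guerreiro \cite{CDG} recently used cyclic covers to prove that general Fano complete intersections, and many weighted ones, are K-polystable. For an arbitrary log Fano pair, Liu, Xu and Zhuang \cite[Theorem~1.8]{LXZ} proved that a general boundary causes no extra instability when it is a small multiple of a sufficiently divisible pluri-anticanonical divisor. In Main Theorem, the class of the boundary is fixed, and its coefficient is at least $\frac{1}{2}$.

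If $Y$ is toric, then $\delta(Y,L)$ is computed by a torus invariant prime divisor \cite[\S~7]{BlumJonsson}. So the criterion becomes a condition on the barycenter of a polytope.

\begin{example*}
Take $2\leqslant m\leqslant n-1$. Let $X$ be the blow up of a general double cover of $\mathbb{P}^n$ branched in degree $2m$ along the preimage of a linear subspace of codimension two. Here $Y$ is the blow up of $\mathbb{P}^n$ with exceptional divisor $E$, and $L=(n+1-m)M-E$. Let $\overline{x}$ be the mean of the density $x(n+1-m-x)^{n-2}$ on $[1,n+1-m]$. The values of $S_L$ on the invariant divisors are $\overline{x}-1$, $\frac{\overline{x}}{2}$ and $\frac{n+1-m-\overline{x}}{n-1}<1$. Comparing $\overline{x}$ with $2$, we see that $X$ is K\"ahler--Einstein if $2(n-m)^2<n(n+1)$, and K-unstable if $2(n-m)^2>n(n+1)$.
\end{example*}

Our first step is the following weaker result, which holds for all $d$ and $q$.

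\begin{theorem}
\label{theorem:semistable}
For general $R\in|dM|$, the pair $(Y,cR)$ is K-semistable if and only if $\delta(Y,L)\geqslant 1$.
\end{theorem}

In two cases we prove only this. The first is $d=q=2$, which contains the families \textnumero 2.18 and \textnumero 3.4. The second is $d=q\geqslant 3$ when $M$ is not proportional to $K_Y$ and all divisors in $|M|$ are prime. We also do not decide K-polystability when $\delta(Y,L)=1$. Unlike \cite{CFKP}, we say nothing about special smooth members of a family.

Here is an outline of the proof. Suppose that a valuation violates stability for a very general $R=\{f=0\}$. Its center lies in $R$, so it has to move when $f$ is replaced by $f+\epsilon\ell^d$ for a section $\ell$ of $\mathcal{O}_Y(M)$. On the degeneration of $Y$, this motion becomes a nilpotent vector field $\theta$ with $\theta(f/\ell^d)=1$. We show that the monodromy filtration of $\theta$ has non-positive Ding invariant as long as $c\leqslant 1-\frac{1}{d}$. This gives Theorem~\ref{theorem:semistable}. For Main Theorem, we degenerate to a K-polystable pair along Kempf's optimal direction \cite{Kempf} and study the case of equality. It forces the divisor $\{\ell=0\}$ to be fixed by an automorphism of order $d$, and two such automorphisms give a contradiction.

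Differentiating in the direction of a very general parameter is an idea of Ein and Lazarsfeld \cite{EinLazarsfeld}. Filtrations attached to unipotent automorphisms were introduced into K-stability by Codogni and Dervan \cite{CodogniDervan}. Lemma~\ref{lemma:extension} is modelled on the multiplier ideal estimate of Xu and Zhuang \cite{XuZhuang21}.

Section~\ref{section:nilpotent} deals with nilpotent vector fields on log Fano pairs. Both theorems are proved in Section~\ref{section:covers}.

\section{Nilpotent vector fields}
\label{section:nilpotent}

In this section, $(Y,cR)$ is any log Fano pair of dimension $n$ such that $R$ is an effective integral divisor and $0<c\leqslant 1-\frac{1}{d}$ for an integer $d\geqslant 2$. A vector field on $Y$ is \emph{nilpotent} if it generates an action of $\mathbb{G}_a$. We fix
\begin{itemize}
\item a non-zero nilpotent vector field $\theta$,
\item an effective integral $\theta$-invariant Weil divisor $M$, not necessarily $\mathbb{Q}$-Cartier,
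\item a rational function $h$ such that $\dv(h)=R-dM$ and $\theta h\in\{0,1\}$.
\end{itemize}
We have $\mathbb{C}(Y)=\mathbb{K}(z)$, where $\mathbb{K}=\ker\theta$ and $\theta z=1$. So there is an invariant rational $n$-form $\omega\neq 0$. Set $K_Y=\dv(\omega)$ and $L=-K_Y-cdM$. Then $L$ is an invariant $\mathbb{Q}$-divisor, and $L\sim_{\mathbb{Q}}-K_Y-cR$.

Fix a sufficiently divisible $r>0$. For $k\in r\mathbb{Z}_{\geqslant 0}$ and $j\in\mathbb{Z}_{\geqslant 0}$, set
$$
U_{k,j}=H^0(Y,kL+jM)\subset\mathbb{C}(Y).
$$
Then $\theta$ acts nilpotently on $U_{k,j}$. For a filtration $\mathcal{F}$ of the ring $\bigoplus_k U_{k,0}$, let $S(\mathcal{F})$ be the limit of $\frac{1}{k}$ times the mean of its jumping numbers on $U_{k,0}$. We identify a filtration with its order function.

All valuations below have finite log discrepancy $A(w)=A_{Y,cR}(w)$. Set $\beta(w)=A(w)-S_L(w)$ and
$$
\widehat{A}(w)=A(w)-w(L)+cw(h).
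$$
Then $\widehat{A}(\ord_E)=1+\ord_E(\omega)$ for every prime divisor $E$ over $Y$. The symbol $w(g)$ always means the value on the rational function $g$. As a section of $kL$, the function $g\in U_{k,0}$ has order $w(g)+kw(L)$.

\subsection{The monodromy filtration}

Let $\theta$ act nilpotently on a finite-dimensional space $U$. Choose a Jordan basis, and give the vectors $g,\theta g,\ldots,\theta^lg$ of each block the weights $-l,-l+2,\ldots,l$. This defines the monodromy filtration $W$ of $U$. It does not depend on the basis, it is compatible with tensor products, and equivariant linear maps do not decrease it \cite[\S~1.6]{Deligne}. Moreover,
\begin{itemize}
\item if $W(g)\geqslant 1$, then $g\in\theta U$,
\item if $\theta g=0$, then $W(g)\geqslant 0$,
\item if $\theta^2g=0$, then $W(g)\geqslant -1$ and $W(\theta g)\geqslant 1$.
\end{itemize}
Thus $W$ is a multiplicative filtration of $\bigoplus U_{k,j}$. On $\bigoplus U_{k,0}$, it is linearly bounded and $S(W)=0$.

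An invariant section that vanishes on a non-invariant prime divisor is zero. Therefore $\theta$ has $O(k^{n-1})$ Jordan blocks on $U_{k,0}$. By H\"older's inequality, there is $\epsilon>0$ such that their sizes $l+1$ satisfy
\begin{equation}
\label{equation:long}
\sum l^2\geqslant\epsilon k^{n+1},\qquad \sum l^3\geqslant\epsilon k^{n+2}\qquad\text{for } k\gg 0.
\end{equation}

For a valuation $w$ and non-negative rational numbers $x$ and $y$, set
$$
m_w(x,y)=\sup_e\ \max_{0\neq g\in U_{ex,ey}}\frac{W(g)-w(g)}{e},
$$
where $e$ is sufficiently divisible. This function is homogeneous and superadditive. Set $\varphi(w)=m_w(1,0)$ and $\psi(w)=m_w(0,1)$. When they are finite, set
$$
\widetilde{w}(g)=w(g)+k\varphi(w)+j\psi(w)\qquad\text{for } g\in U_{k,j}.
$$
Then $\widetilde{w}\geqslant W$ on $U_{k,0}$ and on $U_{0,j}$. In particular, $S(\widetilde{w})\geqslant 0$. We also have
\begin{equation}
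\label{equation:beta}
\beta(w)+S(\widetilde{w})=A(w)-w(L)+\varphi(w)=\widehat{A}(w)-cw(h)+\varphi(w).
\end{equation}

The next lemma is standard, and it does not involve $\theta$.

\begin{lemma}
\label{lemma:saturation}
Let $\mathcal{F}$, $\mathcal{G}$, $\mathcal{G}_1$ be filtrations of $\bigoplus U_{k,0}$ such that $\mathcal{F}\leqslant\mathcal{G}$, $\mathcal{F}\leqslant\mathcal{G}_1$ and $S(\mathcal{F})=S(\mathcal{G})$. Suppose that each of $\mathcal{G}$ and $\mathcal{G}_1$ is a valuation plus a multiple of $k$. Then $\mathcal{G}_1\geqslant\mathcal{G}$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal{G}_1(g)<\mathcal{G}(g)$ for some $g\in U_{k_0,0}$. Fix $p\gg 0$, and set $k^\prime=k(1+pk_0)$. Then $\mathcal{G}-\mathcal{F}\geqslant\mathcal{G}-\mathcal{G}_1\geqslant k$ on all non-zero elements of $g^{pk}U_{k,0}$. The dimension of this subspace is at least a fixed positive fraction of $\dim U_{k^\prime,0}$.

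Choose a basis of $U_{k^\prime,0}$ compatible with $\mathcal{F}$ and $\mathcal{G}$. All but $o(k^n)$ of its vectors satisfy $\mathcal{G}-\mathcal{F}<k$, and so does every non-zero element of their span. For $k\gg 0$, this span meets $g^{pk}U_{k,0}$ non-trivially, which is absurd.
\end{proof}

\subsection{The destabilizing valuation}

The following lemma is our main tool.

\begin{lemma}
\label{lemma:extension}
Let $g$ be a non-zero element of $U_{k,j}$. Then there is a valuation $w$ such that
$$
\widehat{A}(w)+w(g)+m_w(k+1,j+cd)\leqslant W(g).
$$
\end{lemma}

\begin{proof}
Let $s$ and $t$ be coordinates on $\mathbb{A}^2$. For a space $U$ with a nilpotent operator $\theta$, set
$$
\Lambda(U)=U[s,t^{\pm 1}]\cap\exp\Big(\frac{\theta}{st}\Big)U[s^{\pm 1},t].
$$
If $U=\langle e_0,e_1\rangle$ is a Jordan block with $\theta e_0=e_1$, then $se_0+t^{-1}e_1$ and $te_0$ form a basis of both modules being intersected. Every Jordan block is a symmetric power of this one. Hence $\Lambda(U)$ is always a free $\mathbb{C}[s,t]$-module, and the substitution $s=t=\tau$ maps it onto
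$$
\overline{\Lambda}(U)=\bigoplus_i\{u\in U\mid W(u)\geqslant i\}\tau^{-i}.
$$

Take a sufficiently divisible $e$, and set $U=U_{e(k+1),e(j+cd)}$. We claim that there is a divisorial or trivial valuation $w$ such that
\begin{equation}
\label{equation:level-e}
\widehat{A}(w)+w(g)+\frac{1}{e}\max_{0\neq u\in U}\big(W(u)-w(u)\big)\leqslant W(g).
\end{equation}
Suppose that there is none. Consider the form $\eta=g\tau^{-W(g)-1}\omega\wedge\mathrm{d}\tau$ on $Y\times\mathbb{A}^1$. Let us check that
\begin{equation}
\label{equation:klt-diagonal}
1+\ord_E(\eta)>\frac{1}{e}\ord_E\big(\overline{\Lambda}(U)\big)
\end{equation}
for every prime divisor $E$ over $Y\times\mathbb{A}^1$. This can be checked on one log resolution, so we may assume that $E$ is invariant under the scaling of $\tau$. Then, up to a positive factor, $\ord_E$ is the Gauss extension of a divisorial or trivial valuation $w$ on $Y$, and its value on $\tau$ is $1$ or $0$, see \cite[\S~4]{BHJ}. If this value is $1$, then \eqref{equation:klt-diagonal} is the negation of \eqref{equation:level-e}. If it is $0$, we use the inclusion $g^eh^{ce}U_{e,0}\subset U$. It shows that the left hand side exceeds the right hand side by at least $\widehat{A}(w)-cw(h)+w(L)=A(w)>0$.

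Let $\mathscr{V}\to Y\times\mathbb{A}^2$ be a projective resolution on which $\Lambda(U)$ generates an invertible sheaf $\mathcal{O}_{\mathscr{V}}(eP)$. Let $Z$ be the proper transform of $Y\times\{s=t\}$. It is not a component of $P$, and we may assume that $Z+P$ has simple normal crossing support. The $\mathbb{Q}$-divisor $P$ is nef and big over $\mathbb{A}^2$. So, by Kawamata--Viehweg vanishing, the residue map
$$
H^0\big(\mathscr{V},K_{\mathscr{V}}+Z+\lceil P\rceil\big)\to H^0\big(Z,K_Z+\lceil P\vert_Z\rceil\big)
$$
is surjective. By \eqref{equation:klt-diagonal}, the target contains $\eta$. Lift $\eta$, and multiply the lift by $s-t$. We get a rational function $\Phi$ on $Y\times\mathbb{A}^2$ such that $\Phi\vert_Z=g\tau^{-W(g)-1}$ and
\begin{equation}
\label{equation:klt-total}
1+\ord_E\big(\Phi\,\omega\wedge\mathrm{d}s\wedge\mathrm{d}t\big)>\frac{1}{e}\ord_E\big(\Lambda(U)\big)
\end{equation}
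for every prime divisor $E$ over $Y\times\mathbb{A}^2$. We use this three times.
\begin{itemize}
\item Let $E=B\times\mathbb{A}^2$ for a prime divisor $B\subset Y$. The right hand side of \eqref{equation:klt-total} is at least the coefficient of $B$ in $K_Y-kL-jM$. Hence $\Phi\in U_{k,j}\otimes\mathbb{C}(s,t)$.
\item Let $E=Y\times C$ for a curve $C\neq\{t=0\}$. The right hand side is zero. Hence $\Phi\in U_{k,j}[s,t^{\pm 1}]$.
\item The birational automorphism $\exp(\frac{\theta}{st})$ preserves $\omega\wedge\mathrm{d}s\wedge\mathrm{d}t$. Let $\ord_E=\ord_{t=0}\circ\exp(-\frac{\theta}{st})$. The right hand side is zero again. Hence $\exp(-\frac{\theta}{st})\Phi\in U_{k,j}[s^{\pm 1},t]$.
\end{itemize}
So $\Phi\in\Lambda(U_{k,j})$, and $g\tau^{-W(g)-1}\in\overline{\Lambda}(U_{k,j})$. This is false, so the claim is proved.

Let $w_e$ satisfy \eqref{equation:level-e}. Choose $u_1\in U_{r,0}$ that does not vanish, as a section, at the center of $w_e$. Taking $u=g^eh^{ce}u_1^{e/r}$ in \eqref{equation:level-e}, we see that $A(w_e)$ is bounded independently of $e$. The function $A$ is lower semicontinuous on the compact space $Y^{\mathrm{an}}$, and it is finite only on valuations \cite[Appendix~A]{BoucksomJonsson}. So the sequence $w_{e!}$ has a limit point $w$, which is a valuation with $A(w)<\infty$. The maximum in \eqref{equation:level-e} is attained on a Jordan basis, so it is continuous in $w$. After division by $e$, it does not decrease when $e$ is replaced by a multiple. Hence $w$ satisfies \eqref{equation:level-e} for all $e$.
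\end{proof}

If $\theta h=1$, let $a$ be the least positive integer such that $1\in\theta U_{0,a}$. Then $a\leqslant d$, since $h\in U_{0,d}$.

\begin{proposition}
\label{proposition:valuation}
There is a valuation $w$ such that $\beta(w)+S(\widetilde{w})\leqslant 0$. If $\theta h=1$, we can choose it so that equality implies that $\widetilde{w}\geqslant W$ on every $U_{k,j}$, and that one of the following holds:
\begin{itemize}
\item[($\heartsuit$)] $w(h)\leqslant -d$,
\item[($\diamondsuit$)] $a=d$, $c=1-\frac{1}{d}$, $\psi(w)=\frac{1}{d}$ and $w(h)=-2$.
\end{itemize}
\end{proposition}

\begin{proof}
If $\theta h=0$, put $a=1$. In both cases, the element $1\in U_{0,a-1}$ is not in the image of $\theta$, so $W(1)\leqslant 0$. Lemma~\ref{lemma:extension} gives $w$ such that $\widehat{A}(w)+m_w(1,b)\leqslant 0$, where $b=a-1+cd$. Write $\varphi=\varphi(w)$ and $\psi=\psi(w)$, and view $h$ as an element of $U_{0,d}$. Since $m_w(1,b)\geqslant\varphi+b\psi$, it follows from \eqref{equation:beta} that
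$$
\beta(w)+S(\widetilde{w})\leqslant-\gamma,\qquad\text{where } \gamma=(a-1)\psi+c\widetilde{w}(h).
$$
If $\theta h=0$, then $\widetilde{w}(h)\geqslant W(h)\geqslant 0$, and we are done.

Suppose that $\theta h=1$. Take $y\in U_{0,a}$ with $\theta y=1$. In $U_{0,a}$, we have $W(1)\geqslant 1$ and $W(y)\geqslant -1$. In $U_{0,d}$, we have $W(h-y)\geqslant 0$. Thus $a\psi\geqslant 1$, $w(y)+a\psi\geqslant -1$ and $w(h-y)+d\psi\geqslant 0$. This gives
$$
\widetilde{w}(h)=w(h)+d\psi\geqslant\min\big\{0,(d-a)\psi-1\big\}.
$$
\begin{itemize}
\item If $a=1$, then $\gamma\geqslant 0$, and $\gamma=0$ implies $w(h)=-d\psi\leqslant -d$.
\item If $1<a<d$, then $\gamma\geqslant(1-c)(1-\frac{1}{a})>0$.
\item If $a=d$, then $\gamma\geqslant 1-\frac{1}{d}-c\geqslant 0$, and $\gamma=0$ implies ($\diamondsuit$).
\end{itemize}
Finally, suppose that $\beta(w)+S(\widetilde{w})=0$. Then $\gamma=0$ and $m_w(1,b)=\varphi+b\psi$. The function $m_w(x,y)-x\varphi-y\psi$ is non-negative, homogeneous and superadditive, and it vanishes at an interior point of the quadrant. So it is zero, which gives $\widetilde{w}\geqslant W$ on every $U_{k,j}$.
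\end{proof}

For a prime divisor $E\subset Y$ and a non-zero rational vector field $\eta$, set
$$
o_E(\eta)=\min\big\{\ord_E(\eta g)-\ord_E(g)\ \big|\ 0\neq g\in\mathbb{C}(Y)\big\}.
$$
If $\eta$ is regular along $E$, then $o_E(\eta)\geqslant -1$. It is regular and tangent to $E$ exactly when $o_E(\eta)\geqslant 0$.

\begin{lemma}
\label{lemma:vanishing}
If $(Y,cR)$ is K-semistable and $o_E(\theta)\geqslant p>0$, then $S_L(E)\geqslant p(1-c\,\theta h)$.
\end{lemma}

\begin{proof}
Let $w=-\deg_z$ on $\mathbb{K}(z)$. Then $\widehat{A}(w)=-1$ and $w(h)=-\theta h$. A Jordan basis of $U_{k,0}$ is compatible with $w$, and $w(\theta^ig)=i-l$ on a block $g,\ldots,\theta^lg$. Let $\rho$ be the limit of the mean of $\frac{l-i}{k}$, which is also the mean of $\frac{i}{k}$. Then $0\leqslant\beta(w)=\rho-1+c\,\theta h$. The section $\theta^ig$ vanishes along $E$ to order at least $pi$, so $S_L(E)\geqslant p\rho$.
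\end{proof}

\subsection{The case of equality}

\begin{proposition}
\label{proposition:reflection}
Suppose that $(Y,cR)$ is K-polystable, $d\geqslant 3$, $c\geqslant\frac{1}{2}$ and $\theta h=1$. Suppose also that $\theta$ and $h$ are eigenvectors for a maximal torus $T\subset\mathrm{Aut}(Y,cR)$. Then
\begin{itemize}
\item[($\mathrm{1}$)] $c=1-\frac{1}{d}$ and $a=d$,
\item[($\mathrm{2}$)] $M$ is a prime divisor, and it is not contained in $R$,
\item[($\mathrm{3}$)] some element $\zeta\in T$ of order $d$ fixes $M$ pointwise.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $\omega$ to be an eigenvector for $T$, so that $T$ acts on every $U_{k,j}$. Take $w$ from Proposition~\ref{proposition:valuation}. Since $\beta(w)\geqslant 0$ and $S(\widetilde{w})\geqslant 0$, both numbers vanish. The torus $T$ preserves $W$. Applying Lemma~\ref{lemma:saturation} to the translates of $\widetilde{w}$, we see that $w$ is $T$-invariant. On a K-polystable pair, a $T$-invariant valuation with $\beta=0$ is the weight valuation of some $\xi\in\mathrm{Hom}(\mathbb{G}_m,T)\otimes\mathbb{R}$, see \cite[Theorem~1.6]{LXZ} and \cite[Appendix~A]{XuZhuang20}. So $\widetilde{w}$ comes from a grading of $\bigoplus U_{k,j}$, and $\theta$ has degree $-w(h)$ in this grading.

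In the case ($\heartsuit$), this degree is at least $3$. On a Jordan block we then get $\widetilde{w}(\theta^ig)\geqslant W(\theta^ig)+i$, so $S(\widetilde{w})>0$ by \eqref{equation:long}. Hence ($\diamondsuit$) holds. This proves ($\mathrm{1}$), and shows that $\theta$ has degree $2$.

We claim that
\begin{equation}
\label{equation:floor}
\widetilde{w}-c\leqslant W\leqslant\widetilde{w}\qquad\text{on } U_{k,0}.
\end{equation}
Indeed, take a non-zero $g\in U_{k,0}$. By Lemma~\ref{lemma:extension} and \eqref{equation:beta}, some valuation $w_1$ satisfies
$$
\beta(w_1)+S(\widetilde{w}_1)+c\widetilde{w}_1(h)+\widetilde{w}_1(g)\leqslant W(g).
$$
The first two terms are non-negative, $\widetilde{w}_1(h)\geqslant W(h)\geqslant -1$, and $\widetilde{w}_1(g)\geqslant\widetilde{w}(g)$ by Lemma~\ref{lemma:saturation}. This gives \eqref{equation:floor}.

Since $W$ is integral, the values of $\widetilde{w}$ on $\bigoplus U_{k,0}$ have fractional parts at most $1-\frac{1}{d}$. They form a semigroup in $\mathbb{R}/\mathbb{Z}$, which must therefore be a cyclic group of order at most $d$. So $\zeta=\exp(2\pi\sqrt{-1}\xi)\in T$ has order at most $d$. The quotient $Z=Y/\langle\zeta\rangle$ is the $\mathrm{Proj}$ of the part of $\bigoplus U_{k,0}$ on which the grading $\widetilde{w}$ is integral.

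Let $Q_{k,j}\subset U_{k,j}$ be the span of the homogeneous elements with $W=\widetilde{w}$. Since $W\leqslant\widetilde{w}$, these spaces form a subring $Q$. Choose a homogeneous Jordan basis of $U_{k,j}$. The difference $\widetilde{w}-W$ is constant on each block, and $Q_{k,j}$ is the sum of the blocks where it is zero. Hence $\theta$ and the grading extend uniquely to an action of $\mathfrak{sl}_2$ on $Q_{k,j}$. The multiplication maps respect $\theta$ and the grading, so they are $\mathfrak{sl}_2$-equivariant. Thus $\mathrm{SL}_2$ acts on the ring $Q$.

By \eqref{equation:floor}, we have $Z=\mathrm{Proj}\bigoplus Q_{k,0}$. By ($\diamondsuit$), the space $Q_{0,d}$ contains the two-dimensional representation $\langle h,1\rangle$. So the map $h\colon Z\dashrightarrow\mathbb{P}^1$ is $\mathrm{SL}_2$-equivariant. The normalization of $\mathbb{P}^1$ in $\mathbb{C}(Z)$ is then unramified, hence trivial. So the general fiber of $h$ is a prime divisor. By homogeneity, the polar divisor of $h$ on $Z$ is prime as well.

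The components of its preimage in $Y$ are permuted transitively by $\langle\zeta\rangle$, and each of them is $T$-invariant. So the polar divisor of $h$ on $Y$ is $eE$, where $E$ is prime and $e\leqslant d$ is the order of the subgroup of $\langle\zeta\rangle$ that fixes $E$ pointwise. The divisor $R$ is reduced, because the pair is klt and $c\geqslant\frac{1}{2}$. Now $\dv(h)=R-dM$ gives $M=E$. If $E\subset R$, then $h\in U_{0,d-1}$, which contradicts $a=d$. Therefore $e=d$. This proves ($\mathrm{2}$) and ($\mathrm{3}$).
\end{proof}

The element $\zeta$ multiplies each of its eigenfunctions $g$ by $\varepsilon^{\ord_M(g)}$, where $\varepsilon$ is a fixed primitive $d$-th root of unity. So, if a vector field $\eta$ is an eigenvector for $\zeta$ with eigenvalue $\varepsilon^j$, then
\begin{equation}
\label{equation:congruence}
o_M(\eta)\equiv j\pmod d.
\end{equation}

\section{General cyclic covers}
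\label{section:covers}

We return to the notation of Section~\ref{section:intro}. A log Fano pair is K-semistable if and only if its stability threshold is at least $1$, and K-stable if and only if it is greater than $1$, see \cite{BlumJonsson,LXZ}. Since $A_{Y,cR}\leqslant A_Y$, the conditions on $\delta(Y,L)$ in both theorems are necessary.

Both properties are open in families \cite{BLX,LXZ}. So, to prove sufficiency, it is enough to find one good divisor $R$. Choose a countable algebraically closed field $\Bbbk\subset\mathbb{C}$ over which $Y$ and $M$ are defined. Let $\Sigma\subset H^0(Y,dM)$ be the image of $\mathrm{Sym}^dH^0(Y,M)$. Let $f\in\Sigma$ be an element whose coordinates in a $\Bbbk$-rational basis are algebraically independent over $\Bbbk$. Set $R=\{f=0\}$. Then $(Y,cR)$ is klt by Bertini's theorem.

A $\Bbbk$-derivation of the field $\mathbb{C}$ acts on $\mathbb{C}(Y)$ and on all spaces of sections defined over $\Bbbk$. By the choice of $f$,
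\begin{equation}
\label{equation:derivation}
\text{for every $s\in\Sigma$, there is a $\Bbbk$-derivation $\partial$ of $\mathbb{C}$ such that $\partial f=s$.}
\end{equation}

Let $v$ be a valuation that gives a degeneration of $(Y,cR)$ to a log Fano pair $(Y_0,cR_0)$. Thus $Y_0$ is the $\mathrm{Proj}$ of the finitely generated ring $\mathrm{gr}_v\bigoplus H^0(Y,kL)$. We call the grading given by $v$ the \emph{weight}. Every non-zero $g\in\mathbb{C}(Y)$ has an initial form $\ini(g)\in\mathbb{C}(Y_0)$ of weight $v(g)$. Every divisor $B$ on $Y$ has a limit $B_0$ on $Y_0$. Taking limits is additive, it preserves effectivity, and $(\dv(g))_0=\dv(\ini(g))$. For divisorial $v$, this is the specialization of cycles. The general case reduces to this one by a small perturbation of the weights, which keeps finitely many given initial ideals \cite[Lemma~2.10]{LiXu}.

Choose a $\Bbbk$-rational section $\ell$ of $\mathcal{O}_Y(M)$ that does not vanish at the center of $v$. We may assume that $M=\{\ell=0\}$. Set
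$$
h=\frac{f}{\ell^d},\qquad h_0=\ini(h),\qquad D=v(h)=v(R).
$$
Then $\dv(h_0)=R_0-dM_0$.

\begin{lemma}
\label{lemma:weights}
All weights of the space $H^0(Y_0,jM_0)\subset\mathbb{C}(Y_0)$ are non-negative. Every vector field of negative weight on $Y_0$ is nilpotent, and it preserves $M_0$.
\end{lemma}

\begin{proof}
Take a section $g$ of some $kL$ that vanishes on $M$, but not at the center of $v$. Its initial form $g_0$ has weight $0$, and $\{g_0=0\}\geqslant M_0$. Multiplication by $g_0^j$ embeds $H^0(Y_0,jM_0)$ into the ring of $Y_0$, where all weights are non-negative. A derivation of negative weight is nilpotent in each degree, and it kills $g_0$. So it preserves every component of $\{g_0=0\}$.
\end{proof}

\subsection{K-semistability}

Let us prove Theorem~\ref{theorem:semistable}. Suppose that $\delta(Y,L)\geqslant 1$, but $(Y,cR)$ is not K-semistable. We use the K\"ahler--Ricci soliton degeneration. By \cite[Theorem~1.2 and \S~4]{BLXZ} and \cite{HanLi}, the minimizer $v$ of the $H$-functional has the following properties:
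\begin{itemize}
\item $A_{Y,cR}(v)<-\log\int e^{-x}\,\mathrm{DH}_v(dx)\leqslant S_L(v)$,
\item $v$ gives a degeneration to a log Fano pair $(Y_0,cR_0)$,
\item $\mathbf{L}^{\mathrm{NA}}(\mathcal{F})\geqslant S_v(\mathcal{F})$ for every linearly bounded filtration $\mathcal{F}$ of the ring of $Y_0$ by subspaces that are homogeneous for the weight.
\end{itemize}
Here $\mathrm{DH}_v$ is the Duistermaat--Heckman measure. The number $S_v(\mathcal{F})$ is defined like $S(\mathcal{F})$, except that a basis vector of degree $k$ and weight $x$ is counted with mass $e^{-x/k}$. The functional $\mathbf{L}^{\mathrm{NA}}$ is defined in \cite[\S~2.2]{BLXZ}. We only need one consequence of its definition: if every section $g$ of degree $k$ has order at least $\mathcal{F}(g)+kA(w)$ at a valuation $w$, then $\mathbf{L}^{\mathrm{NA}}(\mathcal{F})\leqslant 0$.

Since $A_Y(v)\geqslant S_L(v)$, we have $D>0$. Using \eqref{equation:derivation}, choose $\partial$ such that $\partial f=\ell^d$. Then $\partial h=1$.

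Take sections $g_i$ whose initial forms generate the ring of $Y_0$. Let $\nu$ be the largest of the numbers $v(g_i)-v(\partial g_i)$ and $0$. Every section $g$ is a linear combination of monomials in the $g_i$ of value at least $v(g)$. So $v(\partial g)\geqslant v(g)-\nu$ for all sections, and hence for all rational functions. Taking $g=h$, we get $\nu\geqslant D>0$.

Therefore $\partial$ induces a non-zero derivation $\theta$ of weight $-\nu$ of the ring of $Y_0$. It is $\mathbb{C}$-linear, since differentiating a scalar does not lower $v$. We have $\theta h_0=1$ if $\nu=D$, and $\theta h_0=0$ if $\nu>D$. By Lemma~\ref{lemma:weights}, the results of Section~\ref{section:nilpotent} apply to $\theta$, $M_0$ and $h_0$. Proposition~\ref{proposition:valuation} and \eqref{equation:beta} give $\mathbf{L}^{\mathrm{NA}}(W)\leqslant 0$.

Now choose a homogeneous Jordan basis in degree $k$. A block $g,\ldots,\theta^lg$ with $g$ of weight $x$ contributes
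$$
\sum_{i=0}^l(2i-l)e^{-(x-i\nu)/k}\geqslant\epsilon\frac{l^3}{k}
$$
to the weighted sum of the jumping numbers of $W$. To see this, pair $i$ with $l-i$. The constant $\epsilon>0$ does not depend on $k$, since $x=O(k)$. So $S_v(W)>0$ by \eqref{equation:long}. This contradiction proves Theorem~\ref{theorem:semistable}.

\subsection{The proof of Main Theorem}
\label{subsection:Kempf}

Suppose that $\delta(Y,L)>1$, one of the conditions ($\mathrm{i}$), ($\mathrm{ii}$), ($\mathrm{iii}$) holds, and $(Y,cR)$ is not K-stable. Note that $d\geqslant 3$. By the previous subsection, the pair is K-semistable. So it has a non-trivial special test configuration whose central fiber $(Y_0,cR_0)$ is K-polystable \cite{LWX}. It may be a product. Set $G_0=\mathrm{Aut}(Y_0,cR_0)$. This group is reductive \cite{ABHX}.

Our first goal is to replace this test configuration by an optimal one. For this, it is convenient to use the cover $X$. Its anticanonical ring is
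$$
\mathbf{R}=\bigoplus_{k\in r\mathbb{Z}_{\geqslant 0}}\bigoplus_{i=0}^{q-1}H^0\Big(Y,kL-\frac{id}{q}M\Big).
$$
The product of sections with indices $i$ and $i^\prime$ is the usual one if $i+i^\prime<q$. It has an extra factor $f$ if $i+i^\prime\geqslant q$.

After a base change, the normalization of our test configuration in the function field of $X\times\mathbb{A}^1$ is unramified along $Y_0$. So it is a special test configuration of $X$. Its central fiber $X_0$ is a cyclic cover of $Y_0$ of degree $q$ branched over the reduced divisor $R_0$. It is K-polystable by \cite{LiuZhu}. Let $\mathbf{R}_0$ be its ring. Let $G$ be the group of automorphisms of $\mathbf{R}_0$ that preserve $k$ and $i$. This is the centralizer of a finite subgroup in a reductive group, so it is reductive.

Let $U$ be the part of $\mathbf{R}$ with $0<k\leqslant k_0$, where $k_0\gg 0$. In particular, we assume that $\mathbf{R}_0$ and its subring $i=0$ have all generators and relations in degrees at most $k_0$. Let $\mathbf{E}$ be the space of bilinear maps $U\times U\to U$ that respect $k$ and $i$ modulo $q$. Let $\Gamma$ be the group of linear automorphisms of $U$ that preserve $k$ and $i$. The truncated multiplication is a vector $\mu\in\mathbf{E}$.

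Split the filtration of the test configuration by a one-parameter subgroup $\lambda$ of $\Gamma$. Then
$$
\mu=\mu_0+\kappa,
$$
where $\mu_0$ is the truncated multiplication of $\mathbf{R}_0$, and all $\lambda$-weights of $\kappa$ are positive. The stabilizer of $\mu_0$ is $G$, and it contains $\lambda$. Choose $G$-invariant decompositions
$$
\mathrm{Lie}(\Gamma)=\mathrm{Lie}(G)\oplus\mathfrak{m},\qquad \mathbf{E}=\mathrm{Lie}(\Gamma)\mu_0\oplus\mathbf{N}.
$$
We may assume that $\kappa\in\mathbf{N}$. Indeed, the components of $\kappa$ in $\mathrm{Lie}(\Gamma)\mu_0$ can be removed one weight at a time, by changing the splitting by exponentials of elements of positive weight.

If $\kappa=0$, we keep $\lambda$. If $\kappa\neq 0$, we replace $\lambda$ by a one-parameter subgroup of $G$ that maximizes $p/\|\lambda\|$, where $p>0$ is the lowest weight of $\kappa$, and $\|\lambda\|^2=\mathrm{tr}_U(\lambda^2)$. It exists by \cite{Kempf}. Let $\kappa_p$ be the component of $\kappa$ of weight $p$.

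The new $\lambda$ defines a multiplicative filtration of $U$, which generates a filtration of $\mathbf{R}$. The associated graded ring is a quotient of $\mathbf{R}_0$ with the same Hilbert function, so it is $\mathbf{R}_0$. Thus $\lambda$ again gives a special test configuration of $(Y,cR)$ with central fiber $(Y_0,cR_0)$. It is non-trivial, since a one-parameter subgroup that acts trivially on $Y_0$ acts trivially on $\mathbf{E}$.

From now on, $v$ is the valuation of this test configuration, and weights are taken with respect to $\lambda$. The central fiber is K-polystable, so $A_{Y,cR}(v)=S_L(v)$. Since $\delta(Y,L)>1$, this gives $D>0$.

We say that a function $u\in H^0(Y_0,R_0)$ is \emph{induced} by a vector field $\theta$ on $Y_0$ if $u-\frac{\theta z}{z}$ is regular at the generic points of $R_0$, where $z$ is a local equation of $R_0$. Induced functions form a $G_0$-invariant subspace.

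\begin{lemma}
\label{lemma:Kempf}
Take $s\in\Sigma$ such that $\alpha=v(s/f)$ is negative, and set $u=\ini(s/f)$. Then either $u$ is induced, or there is an $\mathfrak{sl}_2$-triple $(\mathbf{e},\mathbf{h},\mathbf{f})$ in $\mathrm{Lie}(G)$ such that
\begin{itemize}
\item $\mathbf{e}$ is homogeneous of weight less than $\alpha$, and $\mathbf{h}$ commutes with $\lambda$,
\item $u$ has a non-zero component on which $\mathbf{h}$ has eigenvalue at most $1$,
\item the $\mathfrak{sl}_2$-invariant part of $u$ is induced.
\end{itemize}
\end{lemma}

\begin{proof}
For $u^\prime\in H^0(Y_0,R_0)$, define $\sigma(u^\prime)\in\mathbf{E}$ to be $u^\prime\mu_0$ on the pairs of indices with $i+i^\prime\geqslant q$, and zero on the other pairs. This is well defined, since such products vanish along $R_0$. The map $\sigma$ is injective and $G$-equivariant.

First, we show that $u^\prime$ is induced whenever $\sigma(u^\prime)=\Theta\mu_0$ for some $\Theta\in\mathrm{Lie}(\Gamma)$. In this case $\Theta$ is a derivation of the subring $i=0$, so it gives a vector field on $Y_0$. Take an element $g$ of index $1$ and degree at most $k_0/q$ such that $g^q$ vanishes simply along $R_0$. Then
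$$
\frac{\Theta(g^q)}{g^q}=q\frac{\Theta(g)}{g}+u^\prime,
$$
and $\Theta(g)/g$ is regular at the generic points of $R_0$. So $u^\prime$ is induced.

Next, suppose that $\kappa\neq 0$. Let $\mathbf{e}$ be a non-zero element of $\mathrm{Lie}(G)$ of weight $b<0$. Complete it to a homogeneous $\mathfrak{sl}_2$-triple. Then $\mathrm{tr}(\lambda\mathbf{h})=b\,\mathrm{tr}(\mathbf{e}\mathbf{f})<0$, so $\|\lambda+\epsilon\mathbf{h}\|<\|\lambda\|$ for small $\epsilon>0$. By the choice of $\lambda$, the vector $\kappa_p$ must have a non-zero component with negative $\mathbf{h}$-eigenvalue. Hence
\begin{equation}
\label{equation:Kempf}
\text{$\mathbf{e}\kappa_p$ has a non-zero component with $\mathbf{h}$-eigenvalue at most $1$.}
\end{equation}

Now take $\partial$ such that $\partial f=s$. Then $\partial\mu$ equals $\frac{s}{f}\mu$ on the pairs with $i+i^\prime\geqslant q$, and it is zero on the other pairs. So its lowest component is $\sigma(u)$, of weight $\alpha$. Let $\nabla$ be the operator on $U$ that applies $\partial$ to the coordinates in an eigenbasis of $\lambda$. Then $\Theta=\partial-\nabla$ is $\mathbb{C}$-linear, so it lies in $\mathrm{Lie}(\Gamma)$. The vector
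$$
\partial\mu-\Theta\mu=\nabla\mu
$$
has no components of negative weight. If $\kappa=0$, then $\sigma(u)\in\mathrm{Lie}(\Gamma)\mu_0$, so $u$ is induced.

Suppose that $\kappa\neq 0$. Write $\Theta=\Theta^\prime+\Theta^{\prime\prime}$ with $\Theta^\prime\in\mathrm{Lie}(G)$ and $\Theta^{\prime\prime}\in\mathfrak{m}$. Let $b^\prime$ and $b^{\prime\prime}$ be their lowest weights, and set $\alpha^\prime=\min\{b^\prime+p,b^{\prime\prime}\}$. All weights of $\Theta\mu$ are at least $\alpha^\prime$, so $\alpha^\prime\leqslant\alpha$. Its component of weight $\alpha^\prime$ is
$$
\Theta^\prime_{\alpha^\prime-p}\kappa_p+\Theta^{\prime\prime}_{\alpha^\prime}\mu_0.
$$
The two summands lie in complementary subspaces. By \eqref{equation:Kempf}, they are not both zero. Hence $\alpha^\prime=\alpha$, and this sum equals $\sigma(u)$.

Set $\mathbf{e}=\Theta^\prime_{\alpha-p}$. If $\mathbf{e}=0$, then $u$ is induced. Otherwise, the projection of $\sigma(u)$ to $\mathbf{N}$ is $\mathbf{e}\kappa_p$. It satisfies \eqref{equation:Kempf}, and its $\mathfrak{sl}_2$-invariant part is zero. This proves the lemma.
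\end{proof}

Let $\ell_0$ and $f_0$ be the sections of $\mathcal{O}_{Y_0}(M_0)$ and $\mathcal{O}_{Y_0}(dM_0)$ given by the functions $1$ and $h_0$. Their divisors are $M_0$ and $R_0$. Any action of $\mathrm{SL}_2$ or of a torus on $Y_0$ preserves the class of $M_0$, and it lifts to the reflexive sheaf $\mathcal{O}_{Y_0}(M_0)$. If $\mathrm{SL}_2$ preserves $R_0$, then it fixes $f_0$.

Apply Lemma~\ref{lemma:Kempf} to $s=\ell^d$, so that $u=\ell_0^d/f_0$. If $u$ is induced, set $\ell_1=\ell_0$. Otherwise, $\mathbf{e}\ell_0=0$ by Lemma~\ref{lemma:weights}, so all components of $\ell_0$ have non-negative $\mathbf{h}$-eigenvalues. Let $\ell_1$ be the component with eigenvalue $0$. It is non-zero, since otherwise all eigenvalues in $u$ would be at least $d$. The invariant part of $u$ is $\ell_1^d/f_0$. So, in both cases, $\ell_1^d/f_0$ is induced, and $\ell_1/\ell_0$ has weight $0$.

Let $T$ be a maximal torus of $G_0$ that contains the image of $\lambda$. Let $\overline{\ell}$ be an extremal $T$-homogeneous component of $\ell_1$. Set
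$$
E=\{\overline{\ell}=0\},\qquad \overline{h}=\frac{f_0}{\overline{\ell}^d}.
$$
Then $1/\overline{h}$ is induced by a vector field $\theta$. We may assume that $\theta$ is an eigenvector for $T$ with the same character as $1/\overline{h}$. In particular, it has weight $-D$. By Lemma~\ref{lemma:weights}, it is nilpotent, it preserves $M_0$, and it kills $\overline{\ell}/\ell_0$. So it preserves $E$. The function $(\theta\overline{h}-1)/\overline{h}$ is therefore regular on $Y_0$. It has negative weight, so $\theta\overline{h}=1$.

Proposition~\ref{proposition:reflection} now gives $c=1-\frac{1}{d}$, which means that $d=q$. This proves Main Theorem in the case ($\mathrm{i}$).

\subsection{Exclusion of the case \texorpdfstring{$d=q$}{d=q}}

We keep the notation of Section~\ref{subsection:Kempf}, and assume that ($\mathrm{ii}$) or ($\mathrm{iii}$) holds. Set $L_0=-K_{Y_0}-cR_0$. By Proposition~\ref{proposition:reflection},
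\begin{itemize}
\item $E$ is a prime divisor, and it is not contained in $R_0$,
\item $1\not\in\theta H^0(Y_0,(d-1)E)$,
\item some $\zeta\in T$ of order $d$ fixes $E$ pointwise.
\end{itemize}

\begin{lemma}
\label{lemma:S}
One has $S_{L_0}(E)<1$.
\end{lemma}

\begin{proof}
In the case ($\mathrm{ii}$), we have $M\sim_{\mathbb{Q}}bL$ and $E\sim_{\mathbb{Q}}bL_0$ for some $b>0$. Let $B$ be a component of $M$, and let $n=\dim Y$. Since $\delta(Y,L)>1$, we get
$$
S_{L_0}(E)=\frac{1}{b(n+1)}\leqslant S_L(B)<1.
$$

In the case ($\mathrm{iii}$), we have $E\sim B_0$, where $B_0\geqslant F+F^\prime$ for prime divisors $F$ and $F^\prime$. Let $\mathcal{F}$ be the filtration by the multiples of $B_0$. Then $S(\mathcal{F})=S_{L_0}(E)$. By K-semistability, $S_{L_0}(F)\leqslant 1$. If $F=F^\prime$, then $S(\mathcal{F})\leqslant\frac{1}{2}$. If $F\neq F^\prime$ and $S(\mathcal{F})\geqslant 1$, then Lemma~\ref{lemma:saturation} shows that every section that vanishes on $F$ also vanishes on $F^\prime$. This is absurd.
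\end{proof}

\begin{lemma}
\label{lemma:central}
The identity component of $G_0$ commutes with $\zeta$ and preserves $E$.
\end{lemma}

\begin{proof}
Let $\eta\in\mathrm{Lie}(G_0)$ be a non-zero eigenvector for $\zeta$ with eigenvalue $\varepsilon^j$, where $1\leqslant j\leqslant d-2$. Then $o_E(\eta)\geqslant 1$ by \eqref{equation:congruence}. So a suitable lift of $\eta$ to the ring of $Y_0$ raises the order along $E$, and $\eta$ is nilpotent. It preserves $E$ and $R_0$, so $\eta\overline{h}=0$. Then Lemma~\ref{lemma:vanishing} contradicts Lemma~\ref{lemma:S}.

Since $G_0$ is reductive, the eigenspaces for $\varepsilon$ and $\varepsilon^{-1}$ are dual. Since $d\geqslant 3$, it follows that $\zeta$ acts trivially on $\mathrm{Lie}(G_0)$. By \eqref{equation:congruence}, all its elements are tangent to $E$.
\end{proof}

A non-constant function in $H^0(Y_0,E)$ has a simple pole along $E$. So
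$$
H^0(Y_0,E)=\mathbb{C}\oplus V,
$$
where $V$ is the eigenspace of $\zeta$ with eigenvalue $\varepsilon^{-1}$. By Lemma~\ref{lemma:central}, the identity component of $G_0$ preserves this decomposition. Therefore $\ell_0/\overline{\ell}$ and $\ell_1/\overline{\ell}$ have the same component in $\mathbb{C}$. By the choice of $\overline{\ell}$, this component is $1$.

\begin{lemma}
\label{lemma:second}
There is a non-zero section $\ell^\prime$ of $\mathcal{O}_Y(M)$ such that $3v(\ell^\prime/\ell)<D$ and $\ini(\ell^\prime/\ell)\,\ell_0/\overline{\ell}\in V$.
\end{lemma}

\begin{proof}
Choose a basis $1,x_1,\ldots,x_m$ of $H^0(Y,M)\subset\mathbb{C}(Y)$ whose initial forms are linearly independent. If $v(x_i)>0$, then $\ini(x_i)\ell_0/\overline{\ell}$ has positive weight, so it lies in $V$. If $v(x_i)=0$, we can achieve the same by adding a constant to $x_i$. Thus it is enough to show that $3v(x_i)<D$ for some $i$.

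Suppose that this is not so. Since $f\in\Sigma$, the function $h$ is a polynomial in the $x_i$. Write $h=g+P$, where $g$ consists of its terms of degree at most $2$. Then $v(P)\geqslant D$, so $v(g)\geqslant D$. Hence $h_0=g_0+P_0$, where $g_0\in H^0(Y_0,2M_0)$, and $P_0$ is a cubic form in those $\ini(x_i)$ that have weight $\frac{D}{3}$. By Lemma~\ref{lemma:weights}, we have $\theta P_0=0$. Therefore
$$
\big(\overline{\ell}/\ell_0\big)^d=\theta h_0=\theta g_0\in H^0(Y_0,2M_0).
$$
This gives $dE\geqslant(d-2)M_0$. Since $E$ is prime and $E\sim M_0$, we get $M_0=E$. But then $1\in\theta H^0(Y_0,2E)$, which is impossible for $d\geqslant 3$.
\end{proof}

Set $b=v(\ell^\prime/\ell)$, $x^\prime=\ini(\ell^\prime/\ell)\,\ell_0/\overline{\ell}$ and $y^\prime=\ell_0/\overline{\ell}-1$. Then $x^\prime$ and $y^\prime$ lie in $V$. Apply Lemma~\ref{lemma:Kempf} to $s=\ell^{d-2}(\ell^\prime)^2$. We have $\alpha=2b-D$ and
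$$
u=\frac{(1+y^\prime)^{d-2}(x^\prime)^2}{\overline{h}}.
$$
If $u$ is induced, set $x=x^\prime$ and $y=y^\prime$. Otherwise, $\mathbf{e}$ kills $x^\prime$ and $y^\prime$ by Lemma~\ref{lemma:weights}, because $b+\alpha<0$. In this case, let $x$ and $y$ be their components with $\mathbf{h}$-eigenvalue $0$. Then $x\neq 0$, since otherwise all eigenvalues in $u$ would be at least $2$.

In both cases, $x$ and $y$ lie in $V$, the function $x$ has weight $b$, and $(1+y)^{d-2}x^2/\overline{h}$ is induced. The terms $y^ix^2/\overline{h}$ with $0\leqslant i\leqslant d-2$ have distinct eigenvalues for $\zeta$. So $x^2/\overline{h}$ is induced. Replacing $x$ by an extremal component, we may assume that $x$ is an eigenvector for $T$.

Let $\eta$ be a vector field that induces $x^2/\overline{h}$ and has the same $T$-character. Its weight is $2b-D<-b$. Arguing as we did for $\theta$, we see that $\eta$ is nilpotent, it preserves $E$, and
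$$
\eta x=0,\qquad \eta\overline{h}=x^2.
$$
Write $\dv(x)=E^\prime-E$. Then $E^\prime$ is an effective $\eta$-invariant divisor that does not contain $E$. If $x^i\eta$ is a regular vector field for some $i\in\mathbb{Z}$, then it is nilpotent, because $\eta x=0$.

Since $\ord_E(x^2/\overline{h})=d-2$, it follows from \eqref{equation:congruence} that $o_E(\eta)\geqslant d-2$. So the vector field $x^{d-2}\eta$ is regular. It sends $\overline{h}/x^d$ to $1$, and $\dv(\overline{h}/x^d)=R_0-dE^\prime$. By Proposition~\ref{proposition:reflection}, the divisor $E^\prime$ is prime, it is not contained in $R_0$, and it is fixed pointwise by an element of $T$ of order $d$. We have $\ord_{E^\prime}(x^2/\overline{h})=2<d$, and $\eta$ is tangent to $E^\prime$. So \eqref{equation:congruence} gives $o_{E^\prime}(\eta)\geqslant 2$.

Hence the vector field $x^{-2}\eta$ is also regular. It sends $\overline{h}$ to $1$, and $o_E(x^{-2}\eta)\geqslant d$. By Lemma~\ref{lemma:vanishing},
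$$
S_{L_0}(E)\geqslant d(1-c)=1,
$$
which contradicts Lemma~\ref{lemma:S}. Thus $(Y,cR)$ is K-stable. Then $X$ is K-polystable by \cite{LiuZhu}, and it is K\"ahler--Einstein by \cite[Theorem~1.6]{LXZ}. Main Theorem is proved.

\end{document}
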